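\documentclass[10pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\CC{\mathscr{C}}
\def\AA{\mathscr{A}}
\def\Sp{\operatorname{Sp}}
\def\id{\operatorname{id}}
\def\colim{\operatorname*{colim}}
\def\ev{\operatorname{ev}}
\def\coev{\operatorname{coev}}
\def\ext{\mathrel{\tau}}

\title{Quasi-finite complexes and smashing localisations}
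\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable CW complex is quasi-finite when the dimension theory it defines is preserved by Stone--\v{C}ech compactification. Wedges of finite complexes have this property. We show that they do not account for all examples: there are continuum many extension types of highly connected quasi-finite complexes which contain no wedge of finitely dominated complexes, and this persists under suspension. Consequently the quasi-finite dimension of a compactum is not determined by its finite absolute extensors.

The obstruction is chromatic. Every quasi-finite complex determines a smashing localisation of spectra, and a wedge of finite complexes determines a finite one. In the other direction we build quasi-finite complexes from any smashing localisation, and obtain our examples from the failure of the telescope conjecture.
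\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper a \emph{complex} is a nonempty CW complex, and a \emph{compactum} is a compact metrisable space. When a basepoint is needed we choose a vertex. We write $\Sp$ for the $\infty$-category of spectra, with smash product $\otimes$ and unit $\SS$, and we keep the symbol $\wedge$ for pointed spaces. For a spectrum $E$ and a complex $P$, we abbreviate $E \otimes \Sigma^\infty P$ to $E \otimes P$, and write $E_*P$ for its homotopy groups. The name of an object also denotes its identity map. Subsection \ref{subsec: background} recalls the problem we study, and Subsection \ref{subsec: results} states what we prove.

\subsection{Background on extension theory}\label{subsec: background}

Let $X$ be a space and $i: M \to N$ a map of complexes. We write $X \ext i$ if for every closed subset $A \subseteq X$ and every map $f: A \to M$, the composite $i \circ f$ extends over $X$. When $i$ is the identity of $P$ we write $X \ext P$, and call $P$ an \emph{absolute extensor} of $X$. For metrisable $X$, the condition $X \ext S^m$ says that $X$ has covering dimension at most $m$. Replacing the sphere by an Eilenberg--MacLane space gives cohomological dimension. Extension theory regards every complex as defining a bound on dimension in this way (see Dranishnikov--Dydak \cite{DD}).

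We write $P \leq Q$ if $X \ext P$ implies $X \ext Q$ for all compacta $X$. Two complexes are \emph{extension equivalent} if $P \leq Q$ and $Q \leq P$, and the equivalence classes are \emph{extension types}. One can also test on larger classes of spaces. This gives a finer relation, so our inequivalence results hold for those versions too.

Covering dimension admits universal compacta and dimension-preserving compactifications. A basic problem of extension theory is to identify the complexes for which the same is true. Building on work of Chigogidze \cite{Chi00}, Karasev isolated the following condition.

\begin{defn}[Karasev \cite{Kar}, see also \cite{CDSVV1} Definition 1.2]\label{def: qf}
A countable complex $P$ is \emph{quasi-finite} if every finite subcomplex $M$ lies in a finite subcomplex $N$ such that $X \ext P$ implies $X \ext (M \hookrightarrow N)$ for all separable metrisable $X$.
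\end{defn}

\begin{thm}[\cite{Chi00}, \cite{Kar}, \cite{KV}, and \cite{CDSVV2} Sections 2 and 3]\label{thm: known}
A countable complex $P$ is quasi-finite if and only if $X \ext P$ implies $\beta X \ext P$ for all separable metrisable $X$. In this case every such $X$ has a metrisable compactification of which $P$ is an absolute extensor. Moreover the class of compacta $X$ with $X \ext P$ has a universal member, in which all the others embed.
\end{thm}

Definition \ref{def: qf} quantifies over all test spaces, so it does not tell us what a quasi-finite complex looks like. It was conjectured that universal compacta and compactifications exist only for finitely dominated complexes. Chigogidze \cite{Chi02} records these conjectures and points out that they can at best hold up to extension equivalence. Karasev \cite{Kar} disproved that version too, using the complex
\[S^3 \vee \bigvee_{p \text{ odd}} M(\Z/p, 2).\]
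His example imposes infinitely many conditions, but each of them is still given by a finite complex.

\begin{defn}\label{def: bouquet}
A complex is \emph{of bouquet type} if it is extension equivalent to a wedge, of any cardinality, of finitely dominated complexes.
\end{defn}

Cencelj, Dydak, Smrekar, Vavpeti\v{c} and Virk proved that wedges and joins of quasi-finite complexes are quasi-finite \cite{CDSVV2}. They also excluded many candidates for new examples. For instance, a noncontractible quasi-finite complex with nilpotent fundamental group and finitely many nonzero Postnikov invariants is extension equivalent to $S^1$ \cite{CDSVV1}. As far as we know, every quasi-finite complex in the literature is of bouquet type. What remains of the original conjectures is therefore the following.

\begin{question}\label{q: main}
Is every quasi-finite complex of bouquet type?
\end{question}

The closest known statement is that every quasi-finite complex imposes the same condition as some family of \emph{maps} between finite complexes (\cite{CDSVV2} Theorem 3.1). Question \ref{q: main} asks whether identity maps suffice.

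\subsection{Main results}\label{subsec: results}

The answer to Question \ref{q: main} is no. The failure is not caused by the fundamental group, and it cannot be repaired by suspending.

\begin{mainthm}[Theorem \ref{thm: examples} and Corollary \ref{cor: continuum}]\label{intro: A}
For every $r \geq 1$ there is an $r$-connected quasi-finite complex $P$ such that $\Sigma^j P$ is not of bouquet type for any $j \geq 0$. Such complexes represent continuum many extension types.
\end{mainthm}

The \emph{quasi-finite dimension} of a space, introduced in \cite{CDSVV2} Section 4, records which quasi-finite complexes are its absolute extensors. Theorem \ref{intro: A} shows that this invariant sees more than the finite complexes do.

\begin{mainthm}[Corollary \ref{cor: two compacta}]\label{intro: B}
There are compacta $X$ and $Y$ which have exactly the same finitely dominated absolute extensors, and a simply connected quasi-finite complex which is an absolute extensor of $X$ but not of $Y$.
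\end{mainthm}

Both results come from a comparison with stable homotopy theory. A localisation $L$ of $\Sp$ is \emph{smashing} if it has the form $L\SS \otimes -$. It is \emph{finite} if its acyclic objects are generated, as a localising subcategory, by finite spectra. Finite localisations are smashing (Miller, \cite{Mil}). The converse was a form of the telescope conjecture, which Burklund--Hahn--Levy--Schlank disproved in \cite{BHLS}.

\begin{mainthm}[Theorem \ref{thm: invariant}]\label{intro: C}
Let $P$ be quasi-finite. The spectra $E$ with $E \otimes P \simeq 0$ are the local objects of a smashing localisation $L^P$ of $\Sp$, which depends only on the extension type of $P$. If $P$ is of bouquet type then $L^P$ is finite.
\end{mainthm}

Most of the work lies in going the other way. Fix a prime $p$, and for $n \geq 1$ let $\CC_n \subseteq \Sp$ be the localising subcategory generated by the finite $p$-torsion spectra of type at least $n$.

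\begin{mainthm}[Theorem \ref{thm: realisation}]\label{intro: D}
Let $L$ be a smashing localisation of $\Sp$ with $\CC_{n+1} \subseteq \ker L \subseteq \CC_n$. For every $r \geq 1$ there is an $r$-connected quasi-finite complex $P$ with $L^P \simeq L$.
\end{mainthm}

Krause showed that a smashing localisation is governed by the maps between finite spectra that it kills, and that it is finite when these are generated by identity maps (\cite{Kra00}, \cite{Kra05}). This is the stable counterpart of Question \ref{q: main}, and Subsection \ref{subsec: approximations} is based on his point of view. It does not transfer directly to spaces. There are infinitely many maps to realise, each needing its own number of suspensions, whereas $X \ext \Sigma i$ is in general weaker than $X \ext i$. We use a periodic self-map to cancel the suspensions as they accumulate. The resulting zigzag of finite complexes is a version of the left adjoint to the Bousfield--Kuhn functor (\cite{Bou}, \cite{Kuh}). Our new observation is that it becomes quasi-finite after adding one finite wedge summand. We prove what we need about it from scratch.

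The results of \cite{BHLS} are an essential input to Theorems \ref{intro: A} and \ref{intro: B}, and are not used for Theorems \ref{intro: C} and \ref{intro: D}. We do not determine the whole image of $P \mapsto L^P$ (see Question \ref{q: image}).

\subsection{Structure of the paper}

Subsection \ref{subsec: gluing} contains the point-set topology we need. In Subsection \ref{subsec: homology of types} we recall how homology theories distinguish extension types, and in Subsection \ref{subsec: invariant} we deduce Theorem \ref{intro: C}.

Section \ref{sec: construction} builds a complex from a smashing localisation and a self-map. We approximate the localisation by finite spectra in Subsection \ref{subsec: approximations} and by finite complexes in Subsection \ref{subsec: desuspending}. Subsection \ref{subsec: zigzag} proves quasi-finiteness, and Subsection \ref{subsec: homology of P} identifies the homology theories which vanish on the result.

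Chromatic homotopy theory enters only in Section \ref{sec: examples}. After a recollection in Subsection \ref{subsec: chromatic}, we prove Theorems \ref{intro: A} and \ref{intro: B} in Subsection \ref{subsec: examples} and Theorem \ref{intro: D} in Subsection \ref{subsec: image}.

\section{Quasi-finite complexes}\label{sec: qf}

This Section collects general properties of absolute extensors and uses them to attach a smashing localisation to a quasi-finite complex.

\subsection{Gluing absolute extensors}\label{subsec: gluing}

Fix a metrisable space $X$. Complexes are absolute neighbourhood extensors for metrisable spaces \cite{Kod}. By Borsuk's homotopy extension theorem, whether a map from a closed subset of $X$ to a complex extends over $X$ depends only on its homotopy class. Thus if $X \ext R$ and a map $i$ factors through $R$ up to homotopy, then $X \ext i$. In particular, absolute extensors of $X$ are closed under homotopy retracts. Note also that $X \ext P$ implies $X' \ext P$ for every closed $X' \subseteq X$.

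The next Lemma is standard, and we include its short proof.

\begin{lem}\label{lem: pushout}
Let $R$ be the homotopy pushout of a diagram of complexes $Q_1 \leftarrow Q_0 \to Q_2$. If $X \ext Q_s$ for $s = 0, 1, 2$, then $X \ext R$.
\end{lem}

\begin{proof}
Take $R$ to be the double mapping cylinder of cellular maps, with projection $\pi: R \to [0,1]$. Put $J_0 = \{1/2\}$, $J_1 = [0, 1/2]$ and $J_2 = [1/2, 1]$. Then $R_s = \pi^{-1}(J_s)$ is a complex homotopy equivalent to $Q_s$.

Let $A \subseteq X$ be closed and let $f: A \to R$ be a map. By Tietze's theorem $\pi \circ f$ extends to a map $\phi: X \to [0,1]$. The sets $X_s = \phi^{-1}(J_s)$ are closed, so $X_s \ext R_s$, and $f$ sends $A \cap X_s$ into $R_s$. First extend $f|_{A \cap X_0}$ to a map $X_0 \to R_0$. For $s = 1, 2$, this combines with $f$ to give a map $X_0 \cup (A \cap X_s) \to R_s$, which we extend over $X_s$. The two extensions agree on $X_1 \cap X_2 = X_0$, so they glue to an extension of $f$.
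\end{proof}

Pointed and unpointed homotopy pushouts of pointed complexes are homotopy equivalent, so we may use Lemma \ref{lem: pushout} for either.

\begin{cor}\label{cor: closure}
Absolute extensors of $X$ are closed under finite wedges and under mapping cones of maps between them. If $X \ext Q$ and $N$ is a finite pointed complex, then $X \ext N \wedge Q$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lem: pushout} because $X \ext *$. For the second we induct on the dimension of $N$, and then on its number of cells, starting from $N = *$. If $N = N' \cup e^m$ with $m = \dim N$, then $N \wedge Q$ is the homotopy pushout of
\[N' \wedge Q \longleftarrow S^{m-1}_+ \wedge Q \longrightarrow D^m_+ \wedge Q \simeq Q,\]
where $S^{-1}_+ = *$. All three terms are absolute extensors of $X$.
\end{proof}

We will also need to form pushouts in which only one corner is known to be an absolute extensor.

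\begin{defn}\label{def: admissible}
A pointed map of complexes $u: D \to D'$ is \emph{$X$-admissible} if, for every pointed map $D \to Q$ with $X \ext Q$, the homotopy pushout of $D' \leftarrow D \to Q$ is an absolute extensor of $X$.
\end{defn}

\begin{lem}\label{lem: admissible}
The class of $X$-admissible maps contains the identities, and is closed under composition and under homotopy pushout along arbitrary pointed maps. If $U \to D \xrightarrow{u} D'$ is a cofibre sequence and $X \ext U$, then $u$ is $X$-admissible.
\end{lem}

\begin{proof}
The closure properties follow from the pasting law for homotopy pushouts. In the last statement, the homotopy pushout of $D' \leftarrow D \to Q$ is the mapping cone of the composite $U \to Q$, so Corollary \ref{cor: closure} applies.
\end{proof}

\subsection{Homology of extension types}\label{subsec: homology of types}

To distinguish extension types one needs a supply of compacta. The method of constructing them from a generalised homology theory goes back to Dranishnikov and Dydak. We use it in the following form.

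\begin{thm}[\cite{CDSVV1} Theorem 3.3(1)]\label{thm: homology}
Let $P$ be a countable complex and $i: M \to N$ a map of complexes. Suppose that $X \ext P$ implies $X \ext i$ for all compacta $X$. If $E$ is a spectrum with $E_*P = 0$, then $i_*: E_*M \to E_*N$ is zero.
\end{thm}

Taking $i$ to be an identity map gives the following.

\begin{cor}\label{cor: bousfield}
If $P$ is countable and $P \leq Q$, then $E \otimes P \simeq 0$ implies $E \otimes Q \simeq 0$.
\end{cor}

\begin{lem}\label{lem: wedge}
Let $X$ be a compactum and $\{N_s\}$ a family of pointed complexes. Then $X \ext \bigvee_s N_s$ if and only if $X \ext N_s$ for all $s$.
\end{lem}

\begin{proof}
Each $N_s$ is a retract of the wedge. Conversely, a map from a closed subset of $X$ to the wedge lands in finitely many summands, so it extends by Corollary \ref{cor: closure}.
\end{proof}

\begin{lem}\label{lem: bouquet homology}
Let $P$ be a countable complex of bouquet type. There is a family of finite spectra $\{Z_s\}$ such that $E \otimes P \simeq 0$ if and only if $E \otimes Z_s \simeq 0$ for all $s$.
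\end{lem}

\begin{proof}
Suppose $P$ is extension equivalent to $\bigvee_s N_s$ with each $N_s$ finitely dominated. A finitely dominated complex is homotopy equivalent to the telescope of a self-map of a finite complex. Hence it has the homotopy type of a countable complex, and only countably many such homotopy types occur. By Lemma \ref{lem: wedge} we may discard repetitions and assume that $\bigvee_s N_s$ is a countable complex. Corollary \ref{cor: bousfield} now applies in both directions. Take $Z_s = \Sigma^\infty N_s$, which is a retract of a finite spectrum and so is finite.
\end{proof}

\subsection{The localisation attached to a quasi-finite complex}\label{subsec: invariant}

For any complex $P$, the spectra $E$ with $E \otimes P \simeq 0$ are closed under colimits. The effect of quasi-finiteness is to make them closed under limits too.

\begin{thm}\label{thm: invariant}
Let $P$ be quasi-finite. There is a smashing localisation $L^P$ of $\Sp$ whose local objects are the spectra $E$ with $E \otimes P \simeq 0$. It depends only on the extension type of $P$, and it is finite if $P$ is of bouquet type.
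\end{thm}

\begin{proof}
Let $\AA \subseteq \Sp$ be the full subcategory of spectra with $E \otimes P \simeq 0$. For each finite pointed subcomplex $M \subseteq P$, choose an inclusion $i_M: M \to N$ as in Definition \ref{def: qf}. We claim that $E \in \AA$ if and only if $E_*(i_M) = 0$ for all $M$. The forward implication is Theorem \ref{thm: homology}. The reverse holds because $E_*P = \colim_M E_*M$.

For a finite complex $M$, the functor $E \mapsto E_*M$ preserves products. The claim therefore shows that $\AA$ is closed under products. It is a stable subcategory, so it is closed under all limits. As the kernel of a colimit-preserving functor, $\AA$ is also presentable and closed under colimits (\cite{HTT} Proposition 5.5.3.13). The inclusion $\AA \subseteq \Sp$ thus has a left adjoint (\cite{HTT} Corollary 5.5.2.9), and the resulting endofunctor $L^P$ of $\Sp$ preserves colimits. Hence $L^P \simeq L^P\SS \otimes -$.

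By Corollary \ref{cor: bousfield}, $\AA$ depends only on the extension type. If $P$ is of bouquet type, take $Z_s$ as in Lemma \ref{lem: bouquet homology}. Then $\AA$ consists of the spectra admitting no nonzero map from any shift of any dual $DZ_s$. So $\ker L^P$ is generated by the finite spectra $DZ_s$.
\end{proof}

\section{Smashing localisations produce quasi-finite complexes}\label{sec: construction}

Throughout this Section we fix two pieces of data. The first is a smashing localisation $L$ of $\Sp$. We write $C \to \SS \to L\SS$ for the associated fibre sequence, so that $LC \simeq 0$, and a spectrum $E$ is local exactly when $E \otimes C \simeq 0$. The second is a cofibre sequence of finite pointed complexes
\[V \longrightarrow S^d \wedge F \xrightarrow{\ v\ } F \tag{$\star$}\label{eq: cofibre}\]
with $d \geq 1$. No relationship between $L$ and $v$ is assumed. Our goal is the following.

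\begin{thm}\label{thm: construction}
There is a quasi-finite complex $P$ such that for every spectrum $E$,
\[E \otimes P \simeq 0 \iff E \otimes V \simeq 0 \text{ and } E \otimes F \text{ is $L$-local}.\]
If $V$ and $F$ are $r$-connected then so is $P$.
\end{thm}

The complex is defined in Construction \ref{constr: zigzag}, where we also note its connectivity. The other two assertions are Propositions \ref{prop: qf} and \ref{prop: homology}.

\subsection{Finite approximations}\label{subsec: approximations}

We say that a map $f: Z \to Z'$ of spectra is \emph{killed by $L$} if $Lf \simeq 0$, or equivalently if the composite $Z \to Z' \to LZ'$ is null. Such maps are closed under tensoring with any spectrum and under composition with any map. The following Lemma packages the part of Krause's theory that we need.

\begin{lem}[cf \cite{Kra00}, \cite{Kra05}]\label{lem: approximation}
There is a sequence of finite spectra $0 = C_0 \xrightarrow{s_0} C_1 \xrightarrow{s_1} \cdots$ with maps $\gamma_i: C_i \to \SS$ satisfying $\gamma_{i+1} \circ s_i \simeq \gamma_i$, which has the following properties.
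\begin{enumerate}[label=(\arabic*)]
\item For every $i$ there is some $j \geq i$ such that $C_i \to C_j$ is killed by $L$. \label{item: killed}
\item Every map $f: Z \to Z'$ of finite spectra which is killed by $L$ factors through $Z' \otimes \gamma_k: Z' \otimes C_k \to Z'$ for some $k$. \label{item: factor}
\item A spectrum $E$ is $L$-local if and only if $\colim_i E_*C_i = 0$. \label{item: local}
\end{enumerate}
\end{lem}

\begin{proof}
Write $C$ as a filtered colimit of finite spectra $C^\alpha$. Since $L$ is smashing, $\colim_\alpha LC^\alpha \simeq LC \simeq 0$. By compactness, for every $\alpha$ there is a transition map $C^\alpha \to C^\beta$ which is killed by $L$.

There are countably many finite spectra up to equivalence, and countably many homotopy classes of maps between any two. We may therefore list, up to equivalence, all maps $z_i: Z_i \to \SS$ which have finite source and are killed by $L$, indexed by $i \geq 0$. Choose a lift $Z_i \to C$ of each.

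We construct the $C_i$ inductively together with compatible maps to $C$, and let $\gamma_i$ be the composite $C_i \to C \to \SS$. Given $C_i \to C$, factor $C_i \oplus Z_i \to C$ through some $C^\alpha$. Choose $C^\alpha \to C^\beta$ killed by $L$, and put $C_{i+1} = C^\beta$. Then $s_i$ is killed by $L$, which gives \ref{item: killed}, and $z_i$ factors through $\gamma_{i+1}$.

For \ref{item: factor}, the map $f^\flat = \ev \circ (DZ' \otimes f): DZ' \otimes Z \to \SS$ is killed by $L$, so it factors through some $\gamma_k$. The triangle identity gives $f \simeq (Z' \otimes f^\flat) \circ (\coev \otimes Z)$, so $f$ factors through $Z' \otimes \gamma_k$.

For \ref{item: local}, suppose first that $E$ is local. Then $E \otimes f \simeq E \otimes Lf$ for every map $f$, so the colimit vanishes by \ref{item: killed}. Conversely, suppose that the colimit vanishes. Then $E \otimes C' \simeq 0$, where $C'$ is the telescope of the $C_i$. Every $\gamma_k$ factors through $C'$, so \ref{item: factor} shows that $E_*f = 0$ whenever $f$ is a map of finite spectra killed by $L$. By the first paragraph, $E_*C = \colim_\alpha E_*C^\alpha = 0$. Hence $E$ is local.
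\end{proof}

These three properties are unaffected if we repeat each term of the sequence finitely many times, inserting identity maps.

\subsection{From spectra to spaces}\label{subsec: desuspending}

We next realise the sequence of Lemma \ref{lem: approximation} by finite complexes, allowing the number of suspensions to grow with $i$. We always suspend on the right, and write $S^{kd}$ for the $k$-fold smash power of $S^d$. We use the Spanier--Whitehead description of finite spectra: after enough suspensions, any finite spectrum, any map of finite spectra, and any homotopy between such maps comes from finite pointed complexes.

\begin{lem}\label{lem: prespectrum}
After repeating terms in Lemma \ref{lem: approximation}, there are finite pointed complexes $A_i$ with $A_0 = *$, and pointed maps
\[\sigma_i: A_i \wedge S^d \to A_{i+1}, \qquad c_i: A_i \to S^{id}\]
such that $c_{i+1} \circ \sigma_i \simeq c_i \wedge S^d$. Moreover there are equivalences $\Sigma^\infty A_i \simeq C_i \otimes S^{id}$ which identify $\sigma_i$ with $s_i \otimes S^{(i+1)d}$ and $c_i$ with $\gamma_i \otimes S^{id}$.
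\end{lem}

\begin{proof}
Suppose that $A_i$ and $c_i$ have been defined, and represent the term $C_m$ of the original sequence. For sufficiently large $t \geq 1$, the spectrum $C_{m+1} \otimes S^{(i+t)d}$ is the suspension spectrum of a finite complex $A'$, and $s_m$ and $\gamma_{m+1}$ are represented by maps $\sigma': A_i \wedge S^{td} \to A'$ and $c': A' \to S^{(i+t)d}$. Increasing $t$ if necessary, we have $c' \circ \sigma' \simeq c_i \wedge S^{td}$.

For $0 < l < t$, put $A_{i+l} = A_i \wedge S^{ld}$ and $c_{i+l} = c_i \wedge S^{ld}$, and let $\sigma_{i+l-1}$ be the identity. These terms represent repetitions of $C_m$. Finally put $A_{i+t} = A'$, $c_{i+t} = c'$ and $\sigma_{i+t-1} = \sigma'$, and continue.
\end{proof}

\begin{notation}\label{ntn: iterates}
For $j \geq i$, define $\sigma_{i,j}: A_i \wedge S^{(j-i)d} \to A_j$ by $\sigma_{i,i} = \id$ and $\sigma_{i,j+1} = \sigma_j \circ (\sigma_{i,j} \wedge S^d)$. For $k \geq 0$, define $v^k: S^{kd} \wedge F \to F$ by $v^0 = \id$ and $v^{k+1} = v^k \circ (S^{kd} \wedge v)$. Induction gives
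\[c_j \circ \sigma_{i,j} \simeq c_i \wedge S^{(j-i)d} \qquad \text{and} \qquad v^{k+l} = v^k \circ (S^{kd} \wedge v^l).\]
\end{notation}

The next Lemma is an unstable form of the equivalence $C \otimes C \simeq C$. It is the only property of $L$ needed to prove quasi-finiteness.

\begin{lem}\label{lem: idempotence}
For every $i$ there are $j \geq i$, $k \geq 0$ and a pointed map
\[\lambda: A_i \wedge S^{(j-i+k)d} \to A_j \wedge A_k\]
such that $(A_j \wedge c_k) \circ \lambda \simeq \sigma_{i,j} \wedge S^{kd}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: approximation} \ref{item: killed}, we can choose $j$ so that $\Sigma^\infty \sigma_{i,j}$ is killed by $L$. By Lemma \ref{lem: approximation} \ref{item: factor}, this map factors through $\Sigma^\infty A_j \otimes \gamma_l$ for some $l$. Tensoring on the right with $S^{ld}$, we find that $\sigma_{i,j} \wedge S^{ld}$ factors stably through $A_j \wedge c_l$. So for some $t$ there is a map of spaces
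\[\lambda': A_i \wedge S^{(j-i+l+t)d} \to A_j \wedge A_l \wedge S^{td}\]
with $(A_j \wedge c_l \wedge S^{td}) \circ \lambda' \simeq \sigma_{i,j} \wedge S^{(l+t)d}$. Put $k = l + t$ and $\lambda = (A_j \wedge \sigma_{l,k}) \circ \lambda'$. The required homotopy follows from $c_k \circ \sigma_{l,k} \simeq c_l \wedge S^{td}$.
\end{proof}

\subsection{The zigzag telescope}\label{subsec: zigzag}

The complexes $A_i$ do not form a direct system, since $\sigma_i$ is defined only on a suspension of $A_i$. After smashing with $F$, the map $v$ compares that suspension with the unsuspended complex.

\begin{constr}[cf \cite{Bou}, \cite{Kuh}]\label{constr: zigzag}
Take $v$ and all the $\sigma_i$ to be cellular. We define finite pointed complexes $W_0 \subseteq W_1 \subseteq \cdots$ with maps $\iota_i: A_i \wedge F \to W_i$. Let $\iota_0$ be the identity of $W_0 = A_0 \wedge F = *$. Given $\iota_i$, form the homotopy pushout
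\[\begin{tikzcd}[column sep=large]
A_i \wedge S^d \wedge F \arrow[r, "\sigma_i \wedge F"] \arrow[d, "\iota_i \circ (A_i \wedge v)"'] & A_{i+1} \wedge F \arrow[d, "\iota_{i+1}"] \\
W_i \arrow[r, hook] & W_{i+1}
\end{tikzcd}\]
as a reduced double mapping cylinder. Put
\[W = \bigcup_i W_i \qquad \text{and} \qquad P = V \vee W.\]
Then $P$ is a countable complex. If $F$ is $r$-connected, so is its smash product with any pointed complex, and hence so is $W$. Thus $P$ is $r$-connected when $V$ and $F$ are.
\end{constr}

We record two consequences of the definition. The second provides a map from the infinite complex $W$ to a finite complex, which is what will let us confine extensions to a finite stage.

\begin{lem}\label{lem: relation}
For $j \geq i$ we have $\iota_j \circ (\sigma_{i,j} \wedge F) \simeq \iota_i \circ (A_i \wedge v^{j-i})$ as maps $A_i \wedge S^{(j-i)d} \wedge F \to W_j$.
\end{lem}

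\begin{proof}
The case $j = i$ is trivial. Assuming the statement for $j$, we compute in $W_{j+1}$ that
\begin{align*}
\iota_{j+1} \circ (\sigma_{i,j+1} \wedge F) &= \iota_{j+1} \circ (\sigma_j \wedge F) \circ (\sigma_{i,j} \wedge S^d \wedge F) \\
&\simeq \iota_j \circ (A_j \wedge v) \circ (\sigma_{i,j} \wedge S^d \wedge F) \\
&= \iota_j \circ (\sigma_{i,j} \wedge F) \circ (A_i \wedge S^{(j-i)d} \wedge v) \\
&\simeq \iota_i \circ (A_i \wedge v^{j+1-i}). \qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem: augmentation}
There is a pointed map $q: W \to F$ with $q \circ \iota_k = v^k \circ (c_k \wedge F)$ for every $k$.
\end{lem}

\begin{proof}
There is nothing to do on $W_0$. Suppose $q$ has been defined on $W_k$. Then
\begin{align*}
v^{k+1} \circ (c_{k+1} \wedge F) \circ (\sigma_k \wedge F) &\simeq v^k \circ (S^{kd} \wedge v) \circ (c_k \wedge S^d \wedge F) \\
&= v^k \circ (c_k \wedge F) \circ (A_k \wedge v) \\
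&= q \circ \iota_k \circ (A_k \wedge v).
\end{align*}
A choice of this homotopy extends $q$ over the double mapping cylinder $W_{k+1}$, with the prescribed restriction to $A_{k+1} \wedge F$.
\end{proof}

\begin{lem}\label{lem: iota admissible}
Let $X$ be metrisable with $X \ext V$. Then $\iota_i \circ (A_i \wedge v^m)$ is $X$-admissible for all $i, m \geq 0$.
\end{lem}

\begin{proof}
Let $N$ be a finite pointed complex. Smashing \eqref{eq: cofibre} with $N$ gives a cofibre sequence, and $X \ext N \wedge V$ by Corollary \ref{cor: closure}. So $N \wedge v$ is $X$-admissible by Lemma \ref{lem: admissible}. The map $A_i \wedge v^m$ is a composite of maps of this form, and so is $X$-admissible. Finally, $\iota_0$ is an identity and $\iota_{i+1}$ is a homotopy pushout of $\iota_i \circ (A_i \wedge v)$, so every $\iota_i$ is $X$-admissible by induction.
\end{proof}

\begin{prop}\label{prop: qf}
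For every $i$ there is some $j \geq i$ such that $X \ext P$ implies $X \ext (V \vee W_i \hookrightarrow V \vee W_j)$ for all metrisable $X$. In particular $P$ is quasi-finite.
\end{prop}

\begin{proof}
Choose $j$, $k$ and $\lambda$ as in Lemma \ref{lem: idempotence}. Put $m = j - i + k$ and $D = A_i \wedge S^{md} \wedge F$, and consider the square
\[\begin{tikzcd}[column sep=large]
D \arrow[r, "g"] \arrow[d, "u"'] & A_j \wedge W \arrow[d, "h"] \\
W_i \arrow[r, hook] & W_j,
\end{tikzcd}\]
in which
\[u = \iota_i \circ (A_i \wedge v^m), \qquad g = (A_j \wedge \iota_k) \circ (\lambda \wedge F), \qquad h = \iota_j \circ (A_j \wedge q).\]
The square commutes up to pointed homotopy. Indeed, applying Lemmas \ref{lem: augmentation}, \ref{lem: idempotence} and \ref{lem: relation} in turn gives
\begin{align*}
h \circ g &= \iota_j \circ (A_j \wedge v^k) \circ (A_j \wedge c_k \wedge F) \circ (\lambda \wedge F) \\
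&\simeq \iota_j \circ (A_j \wedge v^k) \circ (\sigma_{i,j} \wedge S^{kd} \wedge F) \\
&= \iota_j \circ (\sigma_{i,j} \wedge F) \circ (A_i \wedge S^{(j-i)d} \wedge v^k) \\
&\simeq \iota_i \circ (A_i \wedge v^{j-i}) \circ (A_i \wedge S^{(j-i)d} \wedge v^k) = u.
\end{align*}
Let $R$ be the homotopy pushout of $u$ and $g$. The inclusion $W_i \hookrightarrow W_j$ factors through $R$, so $V \vee W_i \hookrightarrow V \vee W_j$ factors through $V \vee R$. None of these choices involves a test space.

Now let $X$ be metrisable with $X \ext P$. Since $V$ and $W$ are retracts of $P$, both are absolute extensors of $X$. By Corollary \ref{cor: closure}, so is $A_j \wedge W$. The map $u$ is $X$-admissible by Lemma \ref{lem: iota admissible}, so $X \ext R$, and hence $X \ext V \vee R$. This proves the first statement. The second follows because every finite subcomplex of $P$ lies in some $V \vee W_i$.
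\end{proof}

\subsection{Homology of the zigzag telescope}\label{subsec: homology of P}

A homology theory which inverts $v$ turns the zigzag of Construction \ref{constr: zigzag} into an ordinary direct system. This allows us to finish the proof of Theorem \ref{thm: construction}.

\begin{prop}\label{prop: homology}
For a spectrum $E$, we have $E \otimes P \simeq 0$ if and only if $E \otimes V \simeq 0$ and $E \otimes F$ is $L$-local.
\end{prop}

\begin{proof}
Both conditions include $E \otimes V \simeq 0$, so assume this. Then $E \otimes v$ is an equivalence by \eqref{eq: cofibre}. Since $\iota_{i+1}$ is a homotopy pushout of $\iota_i \circ (A_i \wedge v)$, induction shows that every $\iota_i$ is an $E_*$-isomorphism. Thus $E_*W$ is the colimit of the groups $E_*(A_i \wedge F)$ along the maps $(\sigma_i \wedge F)_* \circ (A_i \wedge v)_*^{-1}$.

The stable maps
\[\theta_i = C_i \otimes v^i: \Sigma^\infty(A_i \wedge F) \simeq C_i \otimes S^{id} \otimes F \longrightarrow C_i \otimes F\]
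are also $E_*$-isomorphisms. By Lemma \ref{lem: prespectrum},
\[\theta_{i+1} \circ (\sigma_i \wedge F) \simeq s_i \otimes v^{i+1} \simeq (s_i \otimes F) \circ \theta_i \circ (A_i \wedge v).\]
So the $\theta_i$ form an isomorphism of direct systems, and
\[E_*W \cong \colim_i E_*(C_i \otimes F) \cong \colim_i\, (E \otimes F)_* C_i.\]
By Lemma \ref{lem: approximation} \ref{item: local}, this vanishes exactly when $E \otimes F$ is $L$-local.
\end{proof}

\section{Quasi-finite complexes which are not of bouquet type}\label{sec: examples}

We now apply Theorem \ref{thm: construction} to a $v_n$-self map. For the chromatic localisation $L_n$, this produces a quasi-finite complex which separates two homology theories that have the same finite acyclics.

\subsection{Chromatic input}\label{subsec: chromatic}

Fix a prime $p$, and write $K(n)$ for Morava $K$-theory at $p$, with $K(0) = H\Q$. The \emph{type} of a nonzero finite $p$-torsion spectrum $Z$ is the least $n$ with $K(n) \otimes Z \not\simeq 0$. Two spectra are \emph{Bousfield equivalent} if tensoring with them annihilates the same spectra. We use the following known results. For the first three, see \cite{HS}, \cite{Rav92} and the survey \cite{Bar}.

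\begin{enumerate}[label=(\roman*)]
\item For each $n \geq 1$ there is a finite $p$-torsion spectrum $F(n)$ of type $n$ with a \emph{$v_n$-self map} $\Sigma^d F(n) \to F(n)$, where $d \geq 1$. This map is an isomorphism on $K(n)_*$ and nilpotent on $K(i)_*$ for $i \neq n$, and its cofibre has type $n+1$. Its telescope $T(n)$ satisfies $K(i) \otimes T(n) \simeq 0$ exactly when $i \neq n$. \label{fact: periodicity}
\item The thick subcategory generated by any finite $p$-torsion spectrum of type $n$ contains all those of type at least $n$. \label{fact: thick}
\item The telescopes of any two $v_n$-self maps of type $n$ spectra are Bousfield equivalent. In particular $T(n) \otimes F(n)$ is Bousfield equivalent to $T(n)$. For a finite spectrum $Z$, we have $T(n) \otimes Z \simeq 0$ if and only if $K(n) \otimes Z \simeq 0$. \label{fact: telescopes}
\item The Bousfield localisation $L_n$ of $\Sp$ at $K(0) \vee \cdots \vee K(n)$ is smashing (Hopkins--Ravenel, \cite{Rav92} Theorem 7.5.6). \label{fact: smashing}
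\item If $L$ is a smashing localisation of $p$-local spectra other than zero and the identity, then there is some $n \geq 0$ such that $F(n+1) \in \ker L$ and $\ker L \subseteq \ker L_n$ (\cite{Bar} Proposition 4.4). \label{fact: sandwich}
\end{enumerate}

\begin{thm}[Burklund--Hahn--Levy--Schlank, \cite{BHLS}]\label{thm: BHLS}
For every prime $p$ and every $n \geq 2$, the spectra $T(n)$ and $K(n)$ are not Bousfield equivalent.
\end{thm}

\begin{cor}\label{cor: not local}
For $n \geq 2$, the spectrum $T(n) \otimes F(n)$ is not $L_n$-local.
\end{cor}

\begin{proof}
The spectrum $K(n) \otimes T(n)$ is a nonzero sum of shifts of $K(n)$, so every $T(n)$-acyclic spectrum is $K(n)$-acyclic. By Theorem \ref{thm: BHLS} there is therefore a spectrum $Z$ with $K(n) \otimes Z \simeq 0$ and $T(n) \otimes Z \not\simeq 0$. Then $Z \otimes T(n) \otimes F(n)$ is nonzero by \ref{fact: telescopes} and $L_n$-acyclic by \ref{fact: periodicity}, so it is not $L_n$-local. By \ref{fact: smashing}, local spectra are closed under tensoring with $Z$.
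\end{proof}

\subsection{The examples}\label{subsec: examples}

We first put a $v_n$-self map into the form required by Section \ref{sec: construction}.

\begin{notation}\label{ntn: PLn}
Fix $n \geq 1$ and $r \geq 1$. A sufficiently high suspension of the self-map in \ref{fact: periodicity} is represented by a map $v': S^d \wedge F' \to F'$, where $F'$ is a finite $r$-connected complex. Let $V$ be the mapping cone of $v'$, and put $F = F' \wedge S^1$. The Puppe sequence of $v'$ contains a cofibre sequence $V \to S^d \wedge F \xrightarrow{v} F$. Here $F$ and $V$ are $r$-connected and $p$-torsion, of types $n$ and $n+1$ respectively. For a smashing localisation $L$ of $\Sp$, we write $P(L, n)$ for a quasi-finite complex obtained from these data by Theorem \ref{thm: construction}. We abbreviate $P(L_n, n)$ to $P_{p,n}$.
\end{notation}

\begin{lem}\label{lem: obstruction}
Let $P$ be a countable complex with $K(n) \otimes P \simeq 0$ and $T(n) \otimes P \not\simeq 0$. Then $\Sigma^j P$ is not of bouquet type for any $j \geq 0$.
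\end{lem}

\begin{proof}
The hypotheses are invariant under suspension, so it suffices to treat $j = 0$. Suppose $P$ is of bouquet type, and take finite spectra $Z_s$ as in Lemma \ref{lem: bouquet homology}. Each $Z_s$ is $K(n)$-acyclic, and hence $T(n)$-acyclic by \ref{fact: telescopes}. This gives $T(n) \otimes P \simeq 0$, a contradiction.
\end{proof}

\begin{thm}\label{thm: examples}
Let $p$ be a prime and $n \geq 2$. The $r$-connected quasi-finite complex $P_{p,n}$ satisfies
\[K(i) \otimes P_{p,n} \simeq 0 \text{ for } i \leq n, \qquad K(n+1) \otimes P_{p,n} \not\simeq 0, \qquad T(n) \otimes P_{p,n} \not\simeq 0.\]
Hence $\Sigma^j P_{p,n}$ is not of bouquet type for any $j \geq 0$.
\end{thm}

\begin{proof}
We apply the criterion of Theorem \ref{thm: construction}. For $i \leq n$ we have $K(i) \otimes V \simeq 0$, and $K(i) \otimes F$ is $L_n$-local because $K(i)$ is. Next, $K(n+1) \otimes V \not\simeq 0$ because $V$ has type $n+1$. Finally, $T(n) \otimes F$ is not $L_n$-local by Corollary \ref{cor: not local}. The last statement follows from Lemma \ref{lem: obstruction}.
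\end{proof}

The examples at different primes do not interact, so we may choose a height independently at each prime.

\begin{cor}\label{cor: continuum}
For each family $\mathbf{n} = (n_p)$ of integers $n_p \geq 2$ indexed by the primes, the complex $P_{\mathbf{n}} = \bigvee_p P_{p, n_p}$ is $r$-connected and quasi-finite, and $\Sigma^j P_{\mathbf{n}}$ is not of bouquet type for any $j \geq 0$. Distinct families give distinct extension types.
\end{cor}

\begin{proof}
A countable wedge of quasi-finite complexes is quasi-finite (\cite{CDSVV2} Theorem 3.6). Let $E$ be $p$-local and let $\ell \neq p$ be a prime. Then $E$ annihilates every finite $\ell$-torsion spectrum, so $E \otimes P_{\ell, n_\ell} \simeq 0$ by Theorem \ref{thm: construction}. Thus $E \otimes P_{\mathbf{n}} \simeq E \otimes P_{p, n_p}$.

By Theorem \ref{thm: examples}, Lemma \ref{lem: obstruction} applies to $P_{\mathbf{n}}$. Moreover $n_p + 1$ is the least height at which Morava $K$-theory at $p$ is nonzero on $P_{\mathbf{n}}$. By Corollary \ref{cor: bousfield}, this height is an invariant of the extension type.
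\end{proof}

\begin{cor}\label{cor: two compacta}
Let $P = P_{p,n}$ with $n \geq 2$. There are compacta $X$ and $Y$ such that $X \ext N$ if and only if $Y \ext N$ for every finitely dominated complex $N$, while $P$ is an absolute extensor of $X$ but not of $Y$.
\end{cor}

\begin{proof}
Let $X$ be a universal compactum for $P$, as in Theorem \ref{thm: known}. By universality, $X \ext N$ if and only if $P \leq N$. Let $B$ be the wedge of one representative from each homotopy type of finitely dominated complexes $N$ with $P \leq N$. Then $P \leq B$ by Lemma \ref{lem: wedge}. Since $P$ is not of bouquet type, there is a compactum $Y_0$ with $Y_0 \ext B$ for which $Y_0 \ext P$ fails.

Put $Y = X \sqcup Y_0$, so that $P$ is not an absolute extensor of $Y$. If $N$ is finitely dominated and $X \ext N$, then $N$ is a homotopy retract of $B$, so $Y_0 \ext N$ and $Y \ext N$. The converse holds because $X$ is closed in $Y$.
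\end{proof}

\begin{remark}
Finite-dimensional compacta cannot distinguish $P_{p,n}$ from its finite summand $V$, so our examples are invisible to cohomological dimension theory. To see this, recall Dranishnikov's theorem \cite{Dra}: for a finite-dimensional compactum $X$ and a simply connected complex $Q$, we have $X \ext Q$ if and only if $\dim_{H_i(Q)} X \leq i$ for all $i \geq 1$. Let $m$ be the lowest degree in which $V$ has nonzero reduced homology. The group $H_m(V)$ is a finite $p$-group, so $X \ext V$ gives $\dim_{\Z/p} X \leq m$. By Bockstein's theorem the same bound holds for every $p$-torsion coefficient group. Since $W$ is $m$-connected with $p$-torsion reduced homology, we get $X \ext W$ and hence $X \ext P_{p,n}$.
\end{remark}

\subsection{Which localisations occur}\label{subsec: image}

By \ref{fact: thick}, the localising subcategory $\CC_n$ of the Introduction is generated by any one finite $p$-torsion spectrum of type $n$.

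\begin{thm}\label{thm: realisation}
Let $n \geq 1$ and let $L$ be a smashing localisation of $\Sp$ with $\CC_{n+1} \subseteq \ker L \subseteq \CC_n$. Then $P = P(L, n)$ satisfies $L^P \simeq L$.
\end{thm}

\begin{proof}
We compare local objects. If $E$ is $L$-local then so is $E \otimes F$, and $E \otimes V \simeq E \otimes L\Sigma^\infty V \simeq 0$. Hence $E \otimes P \simeq 0$ by Theorem \ref{thm: construction}.

Conversely suppose $E \otimes P \simeq 0$, and let $C$ be the fibre of $\SS \to L\SS$. Theorem \ref{thm: construction} gives $E \otimes C \otimes F \simeq 0$. The spectra annihilated by $E \otimes C$ form a localising subcategory, which therefore contains $\CC_n$. Since $C \in \ker L \subseteq \CC_n$, we find $E \otimes C \simeq E \otimes C \otimes C \simeq 0$. So $E$ is $L$-local.
\end{proof}

For a general $L$, the complex $P(L, n)$ records only the behaviour of $L$ at height $n$. Taken over all heights, these complexes lose no information. A classification of quasi-finite extension types would thus have to distinguish all the smashing localisations of $p$-local spectra.

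\begin{prop}\label{prop: separation}
Let $L$ and $L'$ be nonzero smashing localisations of $\Sp$ whose local objects are $p$-local. If $P(L, n)$ and $P(L', n)$ are extension equivalent for every $n \geq 1$, then $L \simeq L'$.
\end{prop}

\begin{proof}
Let $C$ and $C'$ be the fibres of the two unit maps, and let $E$ be a $p$-local spectrum. Apply Theorem \ref{thm: construction} to $E \otimes T(n)$, which annihilates $V$. Using \ref{fact: telescopes}, we see that $E \otimes T(n) \otimes P(L,n) \simeq 0$ if and only if $E \otimes T(n) \otimes C \simeq 0$. Corollary \ref{cor: bousfield} then gives, for all $n \geq 1$,
\[E \otimes T(n) \otimes C \simeq 0 \iff E \otimes T(n) \otimes C' \simeq 0. \tag{$\dagger$}\label{eq: compare}\]

By \ref{fact: sandwich} there are two cases for $L$. In the first, $L$ is $p$-localisation and $T(n) \otimes C \simeq 0$ for all $n$. In the second, $H\Q \otimes C \simeq 0$, and for all large $N$ we have $F(N) \otimes C \simeq F(N)$ and $T(N) \otimes C \simeq T(N) \not\simeq 0$. Taking $E = \SS_{(p)}$ in \eqref{eq: compare} shows that $L$ and $L'$ fall into the same case. In the first case we are done.

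In the second case, choose $N$ large enough for both. By \cite{Rav84} Lemma 1.34 together with \ref{fact: thick} and \ref{fact: telescopes}, the spectrum $\SS_{(p)}$ is Bousfield equivalent to $H\Q \vee T(1) \vee \cdots \vee T(N-1) \vee F(N)$. So $E \otimes C \simeq 0$ if and only if $E \otimes F(N) \simeq 0$ and $E \otimes T(n) \otimes C \simeq 0$ for $1 \leq n < N$. The same holds for $C'$, and \eqref{eq: compare} shows that $L$ and $L'$ have the same local objects.
\end{proof}

Construction \ref{constr: zigzag} pays for each desuspension with the cofibre of $v$, and this is why Theorem \ref{thm: realisation} treats one height at a time. We leave the general case open.

\begin{question}\label{q: image}
Is every smashing localisation of $\Sp$ of the form $L^P$ for a single quasi-finite complex $P$?
\end{question}

\end{document}
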